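# The quadratic subnormal completion theorem by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Lee and Yoon proved that quadratic initial data for a 2-variable weighted shift have a subnormal completion whenever their 3×3 moment matrix is positive semidefinite. They also obtained a flat extension with positive semidefinite localizing matrices. We prove the full theorem by orthogonalizing three vectors in a suitable order. The proof rests on one inequality, treats all ranks at once, and quotes no result from moment theory or operator theory.

## 1. The theorem

Write $\varepsilon_1=(1,0)$, $\varepsilon_2=(0,1)$, and $|k|=k_1+k_2$ for $k\in\mathbb Z_+^2$. A *2-variable weighted shift* is a pair of bounded operators acting on an orthonormal basis $(\xi_k)_{k\in\mathbb Z_+^2}$ by
$$T_1\xi_k=\alpha_k\xi_{k+\varepsilon_1},\qquad T_2\xi_k=\beta_k\xi_{k+\varepsilon_2},\qquad \alpha_k,\beta_k>0.$$
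It is *subnormal* if it is the restriction of a commuting pair of normal operators to a common invariant subspace.

A family of positive weights $\Omega_m=\{(\alpha_k,\beta_k):|k|\le m\}$ is *commutative* if $\beta_{k+\varepsilon_1}\alpha_k=\alpha_{k+\varepsilon_2}\beta_k$ for $|k|<m$. A *subnormal completion* of $\Omega_m$ is a subnormal shift with these initial weights. Commutative families correspond bijectively to arrays of positive *moments* $(\gamma_k)_{|k|\le m+1}$ through
$$\gamma_{00}=1,\qquad \alpha_k^2=\frac{\gamma_{k+\varepsilon_1}}{\gamma_k},\qquad \beta_k^2=\frac{\gamma_{k+\varepsilon_2}}{\gamma_k}.\tag{1}$$
A *Berger measure* of a shift is a compactly supported positive measure $\mu$ on $[0,\infty)^2$ with $\gamma_k=\int x^{k_1}y^{k_2}\,d\mu$ for all $k$.

The moment matrices and localizing matrices are
$$M(\Omega_1)=(\gamma_{k+l})_{|k|,|l|\le1},\qquad M(\Omega_3)=(\gamma_{k+l})_{|k|,|l|\le2},$$
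$$M_x(\Omega_3)=(\gamma_{k+l+\varepsilon_1})_{|k|,|l|\le1},\qquad M_y(\Omega_3)=(\gamma_{k+l+\varepsilon_2})_{|k|,|l|\le1}.$$
Rows and columns are ordered as $1,x,y,x^2,xy,y^2$. An extension of a matrix is *flat* if it has the same rank.

The following is the main result of [CLY]. It is Theorem 5.1 there, together with the count of atoms.

**Theorem.** *Let $\Omega_1$ be a commutative family of positive weights with $M(\Omega_1)\ge0$, and let $r=\operatorname{rank}M(\Omega_1)$. Then:*

1. *$\Omega_1$ has a commutative extension $\hat\Omega_3$ such that $M(\hat\Omega_3)$ is a positive semidefinite flat extension of $M(\Omega_1)$, with $M_x(\hat\Omega_3)\ge0$ and $M_y(\hat\Omega_3)\ge0$.*
2. *$\hat\Omega_3$, and hence $\Omega_1$, has a subnormal completion whose Berger measure has exactly $r$ atoms.*

## 2. Previous work and what is new

**The completion problem.** As recounted in [CLY], Curto and Fialkow [CF1] constructed a representing measure for quadratic data, but did not prove that it is supported in the quadrant. Li [L] treated the singular case.

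The proof of the full theorem in [CLY] has three stages.

- It chooses new weights that make $M_x$ and $M_y$ positive semidefinite. The choice is guided by a propagation theorem, and there is a degenerate case followed by two main cases.
- It builds a 6×6 rank-preserving extension and checks that it is a moment matrix. Ranks 2 and 3 need separate calculations.
- It obtains a measure from the truncated $K$-moment theorem of [CF2], which rests on the flat extension theorem. It then obtains subnormality from the multivariable Berger theorem [JL].

Portions of that proof were obtained with computer algebra.

Later, Kimsey [K] gave a general criterion in $d$ variables through a new solution of a truncated $K$-moment problem, and studied cubic data. The quadratic case is revisited in [CGIK, §6], within a general theory of truncated moment problems. I know of no simpler proof of the theorem than the one in [CLY], which is the only one I have examined in full.

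**Nonnegative factorizations.** It is classical that a positive semidefinite 3×3 matrix with nonnegative entries and rank $r$ is a sum of $r$ matrices $pp^T$ with $p\ge0$ entrywise. See [MM], [GW], [BS], and the rank-by-rank account in [SX, §1]. I borrow from this literature the idea of placing Gram vectors in an orthant, for which Gram–Schmidt is a familiar tool. The link between such factorizations and moment problems is also known [N, §6.1].

A nonnegative factorization need not give a measure, however. An atom $(x,y)$ corresponds to a multiple of $(1,x,y)$, so every $p$ must have a *strictly* positive first coordinate. Remark 2 shows that this can fail even when the matrix is invertible and all its entries are positive.

**What is new.** The contribution is the proof. We orthogonalize the vector representing the constant function last, and start with whichever variable has the larger ratio of norm to mean. This order gives strict positivity in every rank at once, so it produces the measure directly.

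The flat extension and the localizing conditions are then read off from the measure. All three stages above disappear: there are no weights to guess, no matrix identities to verify, and no moment theorem to quote. Section 3 is the entire proof.

## 3. The proof

**Lemma.** *Let $M$ be a positive semidefinite 3×3 matrix of rank $r$ with positive entries. Then there are $\rho_i>0$ and $x_i,y_i\ge0$ such that*
$$M=\sum_{i=1}^r\rho_i\,p_ip_i^T,\qquad p_i=(1,x_i,y_i)^T.\tag{2}$$

*Proof.* Write $M$ as the Gram matrix of vectors $w,u,v$, in this order, spanning a real Euclidean space $V$ of dimension $r$. Put $a=\langle w,u\rangle>0$ and $b=\langle w,v\rangle>0$. Exchanging $u$ and $v$ only exchanges $x$ and $y$, so we may assume
$$a\|v\|\le b\|u\|.\tag{3}$$

Apply Gram–Schmidt in the order $u,v,w$. That is, put $v'=v-tu$ with $t=\langle u,v\rangle/\|u\|^2$, and let $w'$ be the component of $w$ orthogonal to $u$ and $v$. The nonzero vectors among $u,v',w'$ form an orthogonal basis of $V$. Their inner products with $w,u,v$ are as follows.

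| $q$ | $\langle w,q\rangle$ | $\langle u,q\rangle$ | $\langle v,q\rangle$ |
|---|---|---|---|
| $u$ | $a$ | $\Vert u\Vert^2$ | $\langle u,v\rangle$ |
| $v'$ | $b-ta$ | $0$ | $\Vert v'\Vert^2$ |
| $w'$ | $\Vert w'\Vert^2$ | $0$ | $0$ |

Only the sign of $b-ta$ is in question. If $v'\ne0$, then $t\|u\|<\|v\|$ by Pythagoras, and so $ta<b$ by (3).

After normalizing, we therefore have an orthonormal basis of $V$ in which the coordinates of $w,u,v$ satisfy $w_i>0$ and $u_i,v_i\ge0$. Put
$$\rho_i=w_i^2,\qquad x_i=u_i/w_i,\qquad y_i=v_i/w_i.$$
Then $\sum_i\rho_i\,p_ip_i^T=\sum_i(w_i,u_i,v_i)^T(w_i,u_i,v_i)$, which is the Gram matrix $M$. ∎

*Proof of the Theorem.* Apply the Lemma to $M(\Omega_1)$, whose entries are positive. The $r$ vectors $p_i$ are linearly independent, because the sum (2) has rank $r$. Hence $\mu=\sum_i\rho_i\delta_{(x_i,y_i)}$ has exactly $r$ atoms. Define
$$\gamma_k=\int x^{k_1}y^{k_2}\,d\mu\qquad(k\in\mathbb Z_+^2).$$
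By (2), these numbers agree with the given moments for $|k|\le2$. Since $\gamma_{11}>0$, some atom has both coordinates positive, so every $\gamma_k$ is positive. Thus (1) defines positive commutative weights for all $k$, and they extend $\Omega_1$. Let $\hat\Omega_3$ consist of those with $|k|\le3$.

*Part 1.* With $P_i=(1,x_i,y_i,x_i^2,x_iy_i,y_i^2)^T$, we have
$$M(\hat\Omega_3)=\sum_{i=1}^r\rho_iP_iP_i^T,\qquad M_x(\hat\Omega_3)=\sum_{i=1}^r\rho_ix_i\,p_ip_i^T,\qquad M_y(\hat\Omega_3)=\sum_{i=1}^r\rho_iy_i\,p_ip_i^T.$$
All three matrices are positive semidefinite. The first has rank at most $r$ and has $M(\Omega_1)$ as its upper left corner, so it is a flat extension.

*Part 2.* We include the standard construction behind the easy direction of Berger's theorem. Let $\sigma$ be normalized Haar measure on the torus $\{|z_1|=|z_2|=1\}$. On $L^2(\mu\times\sigma)$, let $N_1$ and $N_2$ be multiplication by $\sqrt x\,z_1$ and $\sqrt y\,z_2$. These are bounded commuting normal operators. The functions
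$$\xi_k=\gamma_k^{-1/2}\,(\sqrt x\,z_1)^{k_1}(\sqrt y\,z_2)^{k_2}\qquad(k\in\mathbb Z_+^2)$$
are orthonormal. By (1), $N_1\xi_k=\alpha_k\xi_{k+\varepsilon_1}$ and $N_2\xi_k=\beta_k\xi_{k+\varepsilon_2}$. The restriction of $(N_1,N_2)$ to the closed span of the $\xi_k$ is therefore a subnormal completion of $\hat\Omega_3$, with Berger measure $\mu$. ∎

## 4. Remarks

None of these remarks is needed for the Theorem. Remarks 1 and 3 recover the explicit measure and the description of its support given in [CLY, §6].

**Remark 1: the measure in closed form.** Use the notation of [CLY]:
$$a=\alpha_{00}^2,\quad b=\beta_{00}^2,\quad c=\alpha_{10}^2,\quad d=\beta_{01}^2,\quad e=\alpha_{01}^2,\quad f=\beta_{10}^2.$$
Then $\|u\|^2=ac$, $\|v\|^2=bd$ and $\langle u,v\rangle=af=be$. Condition (3) reads $ad\le bc$, and
$$t=\frac fc,\qquad b-ta=\frac{b(c-e)}c,\qquad \|v'\|^2=\frac{b(cd-ef)}c.$$
A row $(A,B,C)$ of the table with $q\ne0$ contributes the atom $(B/A,C/A)$ with mass $A^2/\|q\|^2$. So, when $ad\le bc$,
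$$\mu=\frac ac\,\delta_{(c,f)}+\frac{b(c-e)^2}{c(cd-ef)}\,\delta_{\left(0,\frac{cd-ef}{c-e}\right)}+\rho\,\delta_{(0,0)}.$$
The middle term is omitted if $cd=ef$, and $\rho=\|w'\|^2\ge0$ is the remaining mass. This is the formula that [CLY, §6] derives in rank 3. With the ordering (3), it holds in every rank.

**Remark 2: why the order matters.** Take $a=b=1$, $c=e=f=2$ and $d=3$, so that (3) fails. Gram–Schmidt in the order $u,v,w$ gives
$$\begin{pmatrix}1&1&1\\1&2&2\\1&2&3\end{pmatrix}=\tfrac12(1,2,2)^T(1,2,2)+(0,0,1)^T(0,0,1)+\tfrac12(1,0,0)^T(1,0,0).$$
This is a nonnegative factorization of minimal length, but its middle term comes from no point of the plane. The order prescribed by (3) gives the measure
$$\tfrac13\delta_{(2,3)}+\tfrac16\delta_{(2,0)}+\tfrac12\delta_{(0,0)}.$$

**Remark 3: the support is the algebraic variety.** The *algebraic variety* of $\hat\Omega_3$ is the common zero set of the polynomials $g$ of degree at most 2 whose coefficient vectors lie in $\ker M(\hat\Omega_3)$. The quadratic form of $M(\hat\Omega_3)$ is $\int g^2\,d\mu$. So these are exactly the polynomials of degree at most 2 that vanish at the atoms, and the variety contains $\operatorname{supp}\mu$.

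Conversely, let $Q$ be a point that is not an atom. It suffices to cover the atoms by at most two lines that miss $Q$, since the product of their equations is then such a polynomial and is nonzero at $Q$.

If $r\le2$, use one line for each atom. If $r=3$, the atoms form a nondegenerate triangle, because the $p_i$ are independent. One of its three side lines misses $Q$. Use that line, together with a line through the opposite vertex that misses $Q$. Hence the variety equals $\operatorname{supp}\mu$.

## References

[BS] A. Berman and N. Shaked-Monderer, *Completely Positive Matrices*, World Scientific, 2003.

[CF1] R. E. Curto and L. A. Fialkow, *Solution of the truncated complex moment problem for flat data*, Mem. Amer. Math. Soc. 119 (1996), no. 568.

[CF2] R. E. Curto and L. A. Fialkow, The truncated complex $K$-moment problem, *Trans. Amer. Math. Soc.* 352 (2000), 2825–2855.

[CGIK] R. E. Curto, M. Ghasemi, M. Infusino and S. Kuhlmann, The truncated moment problem for unital commutative $\mathbb R$-algebras, *J. Operator Theory* 90 (2023), 223–261; arXiv:2009.05115.

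[CLY] R. E. Curto, S. H. Lee and J. Yoon, A new approach to the 2-variable subnormal completion problem, *J. Math. Anal. Appl.* 370 (2010), 270–283; arXiv:1004.5187.

[GW] L. J. Gray and D. G. Wilson, Nonnegative factorization of positive semidefinite nonnegative matrices, *Linear Algebra Appl.* 31 (1980), 119–127.

[JL] N. P. Jewell and A. R. Lubin, Commuting weighted shifts and analytic function theory in several variables, *J. Operator Theory* 1 (1979), 207–223.

[K] D. P. Kimsey, The subnormal completion problem in several variables, *J. Math. Anal. Appl.* 434 (2016), 1504–1532.

[L] C. Li, Two variable subnormal completion problem, *Hokkaido Math. J.* 32 (2003), 21–29.

[MM] J. E. Maxfield and H. Minc, On the matrix equation $X'X=A$, *Proc. Edinburgh Math. Soc.* 13 (1962), 125–129.

[N] J. Nie, The $\mathcal A$-truncated $K$-moment problem, arXiv:1210.6930.

[SX] W. So and C. Xu, When does cp-rank equal rank?, arXiv:1308.3193.
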